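\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Global existence without symmetry for semilinear hyperbolic systems in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yin and Zhou obtained global solutions of rotationally invariant semilinear hyperbolic systems with null condition, for radial data that are small in the scaling invariant space $\dot W^{2,1}(\R^3)$. We remove the radial symmetry, provided that stationary waves do not interact with each other. A blow-up example shows that this proviso cannot be omitted. The solutions scatter, and the data may lie in the larger space of absolutely convergent sums of translated and rescaled $H^s$ bumps, for any $s>1$. The result is false for $s<1$, and it is false in every scaling invariant space $\dot W^{3/p-1,p}$ with $1<p<\infty$.
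\end{abstract}

\section{Introduction and Main Results}

This paper concerns the Cauchy problem
\begin{equation}\label{sys}
\partial_tu+\sum_{j=1}^3A_j\partial_ju=Q(u,u),\qquad u(0,x)=u_0(x),\quad x\in\R^3 .
\end{equation}
The unknown consists of scalars $\rho_1,\dots,\rho_l$ and vectors $v_1,\dots,v_m$. The matrices $A_j$ are constant and $Q$ is symmetric and bilinear. Coefficients and unknowns may be real or complex. Hyperbolicity means that $A(\omega)=\sum\omega_jA_j$ is diagonalizable with real eigenvalues for each $\omega\in S^2$. Zero may be an eigenvalue, so linear solutions need not decay.

Yin and Zhou \cite{YZ} obtained global solutions for \emph{radial} data under three assumptions.

\medskip
[H1]: The system is invariant under rotations.

[H2]: (Null condition.) $Q(e,e)=0$ for every eigenvector $e$ of $A_1$.

[H3]: $\|u_0\|_{\dot W^{2,1}}=\|\nabla^2u_0\|_{L^1}$ is small.
\medskip

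\noindent Here $\dot W^{2,1}\subset L^3$ is the completion of $C_c^\infty$. We ask whether the symmetry of the data is needed. Condition [H2] says that parallel plane waves with the same velocity do not interact. Without symmetry there is one more way for two waves to have the same velocity: both may be at rest, with different normals. This leads to a fourth assumption.

\medskip
[H4]: $Q(e,e')=0$ for all $e\in\ker A(\omega)$, $e'\in\ker A(\omega')$ and $\omega,\omega'\in S^2$.
\medskip

\noindent It follows from [H1] and [H2] if $A_1$ is invertible, or more generally if $\ker A(\omega)$ does not depend on $\omega$.

The system is invariant under translations and under $u\mapsto d^{-1}u(t/d,x/d)$. Our data space has the same invariances.

\begin{defi}
For $s>1/2$, $X^s$ consists of the sums
\[
f(x)=\sum_jc_j\,d_j^{-1}h_j\Big(\frac{x-y_j}{d_j}\Big),\qquad d_j>0,\quad y_j\in\R^3,\quad \sum_j|c_j|<\infty,
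\]
where $h_j$ is supported in the unit ball and $\|h_j\|_{H^s}\le1$. The norm is the infimum of $\sum|c_j|$.
\end{defi}

A dyadic partition in $x$ gives $\|f\|_{X^s}\lesssim\|\jb{x}^{s'}f\|_{H^s}$ for $s'>s-\frac12$. In Section 3 we prove the following.

\begin{lem}\label{emb}
If $1<s<3/2$, then $\|f\|_{X^s}\lesssim\|f\|_{\dot W^{2,1}}$.
\end{lem}

Our main theorem requires no symmetry of the data. The solution space $S$ is defined in Section 3.

\begin{thm}\label{main}
Assume {\upshape[H1]}, {\upshape[H2]} and {\upshape[H4]}, and let $s>1$. If $\|u_0\|_{X^s}$ is small enough, then \eqref{sys} has a solution $u\in C([0,\infty);\dot B^{1/2}_{2,1})$ with
\[
\sup_{t\geq0}\|u(t)\|_{\dot B^{1/2}_{2,1}}\lesssim\|u\|_S\lesssim\|u_0\|_{X^s}.
\]
It is unique in a small ball of $S$, is a Lipschitz function of $u_0$, and is smooth if $u_0\in C_c^\infty$. As $t\to\infty$ it approaches a solution of the linear system in $\dot B^{1/2}_{2,1}$. In particular, there is such a solution for all data satisfying {\upshape[H3]}.
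\end{thm}

The next result contains the existence theorem of \cite{YZ}.

\begin{thm}\label{rad}
In the class of radial data and solutions, Theorem \ref{main} holds without {\upshape[H4]}.
\end{thm}

For general data, [H4] cannot be dropped and the range of $s$ is optimal up to the endpoint.

\begin{thm}\label{blow}
{\upshape(i)} There is a system satisfying {\upshape[H1]} and {\upshape[H2]} with the following property. For every $k$, there are $C_c^\infty$ data, arbitrarily small in $W^{k,1}$, whose classical solutions blow up in finite time.

{\upshape(ii)} There are a system satisfying {\upshape[H1]}, {\upshape[H2]} and {\upshape[H4]} and a sequence of smooth data supported in a fixed ball, such that the classical solutions blow up by time $1$, while the data tend to zero in $W^{s,p}$ whenever $1\le p<\infty$ and $0\le s<2/p$.
\end{thm}

So Theorem \ref{main} fails for $s<1$. It also fails in $\dot W^{3/p-1,p}$ for $1<p<\infty$: indeed $3/p-1<2/p$, and for $p>3$ this space contains $L^3$. We do not decide the case $s=1$, and we do not claim that every system violating [H4] has small solutions that blow up.

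Theorem \ref{main} follows from one bilinear estimate. Let $D=-i\nabla$ and $R=D/|D|$. For real speeds $a,a_1,a_2$ put
\[
\cD_aF(t)=\int_0^te^{-i(t-t')a|D|}F(t')\,dt',\qquad
\cN_k(u_1,u_2)=(a_1R_ku_1)u_2-u_1(a_2R_ku_2).
\]
The symbol of $\cN_k$ is a component of the difference of the group velocities. The spaces $S_a$ below are spanned by spherical shells of speed $a$, with arbitrary centre, radius, thickness and frequency.

\begin{thm}\label{bil}
If $(a_1,a_2)\neq(0,0)$, then for every $a_3\in\R$,
\[
\|\cD_{a_3}\cN_k(u_1,u_2)\|_{S_{a_3}}\lesssim\|u_1\|_{S_{a_1}}\|u_2\|_{S_{a_2}}.
\]
\end{thm}

At unit frequency the norm of $S_a$ carries a weight $\jb{x-y}^\kappa$ about the centre $y$ of each shell, with $\kappa$ slightly above $1/2$. Two thin shells with centres at distance $L$ meet along a ring, and their product has size $L^{-1/2}$ in $L^1_tL^2_x$. This just fails to pay for the weight $L^\kappa$. We recover the deficit from the fact that a ray cannot stay in the ring.

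\begin{rem}\label{waves}
The proof of Theorem \ref{main} uses {\upshape[H1]} only to know that the spectrum of $A(\omega)$ is constant and that {\upshape[H2]} holds in all directions. It therefore also covers
\[
(\partial_t^2-c_I^2\Delta)\phi^I=\sum_{J,K}q^I_{JK}(\partial\phi^J,\partial\phi^K),\qquad c_I>0,
\]
where the bilinear form $q^I_{JK}$ is any null form for the speed $c_J$ if $c_J=c_K$, and is arbitrary otherwise. For $u=(\partial_t\phi,\nabla\phi)$ neither the data nor the nonlinearity has a component of speed zero, so no condition on the kernel is needed. Smallness of $\partial\phi(0)$ in $X^s$, $s>1$, or in $\dot W^{2,1}$, gives global existence and scattering.
\end{rem}

We now compare with earlier work. Global existence under the null condition is due to Klainerman \cite{K} and Christodoulou \cite{C}. Multiple speeds are treated by Sideris and Tu \cite{ST}, and first-order systems by Pusateri and Shatah \cite{PS}. Hidano and Yokoyama \cite{HY} lowered the weights for data in $H^4\times H^3$. Recently Zhang and Zhou \cite{ZZ} used an almost scaling invariant condition with slightly more than two angular derivatives. All these conditions refer to a fixed origin. Anderson and Pasqualotto \cite{AP} allowed data near finitely many points, by analysing the intersections of light cones. Their smallness depends on the number of points and on the ratio of the largest to the smallest distance, and they conjectured that the ratio is irrelevant. For semilinear systems and data supported in unit balls, Remark \ref{waves} confirms this: only the sum of the $H^s$ norms has to be small. Most of these papers treat quasilinear equations, which we do not.

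At low regularity, the exponent $s=1$ is the local threshold for general quadratic terms, by Ponce and Sideris \cite{PoS} and Lindblad \cite{L}. The local theory improves for null forms \cite{KM} and in Fourier--Lebesgue spaces \cite{G}. Global results in scaling invariant spaces include those of Tataru \cite{T} for wave maps, which use the special form $Q_0$, and of Sterbenz \cite{S} in four dimensions, with angular regularity. In one dimension the counterpart of Theorem \ref{main} is Tartar's theorem for small $L^1$ data; see \cite{BS}.

Section 2 contains the algebra. Section 3 introduces the solution spaces and the linear estimates, and Section 4 proves $L^2$ bounds for the product of two shells. Section 5 proves Theorem \ref{bil} when the shell of lower frequency moves. Section 6 treats the case where it is at rest and deduces Theorems \ref{main} and \ref{rad}. Theorem \ref{blow} is proved in Section 7.

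\section{Rotational Invariance and Null Condition}

By [H1] the matrices $A(\omega)$ are conjugate to $A_1$, and [H2] holds for each of them. Their spectral projections $\Pi_a(\omega)=\prod_{b\ne a}(A(\omega)-b)/(a-b)$ are polynomials in $\omega$. Here $a,b$ run over the eigenvalues. The problem \eqref{sys} becomes
\begin{equation}\label{int}
u=\sum_a\Pi_a(R)\big(e^{-ita|D|}u_0+\cD_aQ(u,u)\big).
\end{equation}

\begin{lem}\label{div}
Let $(a,b)\ne(0,0)$. A smooth function $m$ on $S^2\times S^2$ that vanishes where $a\omega=b\omega'$ has the form $\sum_k(a\omega-b\omega')_k\,m_k(\omega,\omega')$ with smooth $m_k$. Smooth dependence on parameters is preserved, and the $m_k$ can be taken to be polynomials if $m$ is one.
\end{lem}

\begin{proof}
If $|a|\ne|b|$, use $(a\omega-b\omega')\cdot(a\omega+b\omega')=a^2-b^2$. If $b=\pm a$, extend $m$ to $\omega'\in\R^3$ and apply Taylor's formula at $\omega'=\pm\omega$.
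\end{proof}

Since $\Pi_{-a}(-\omega)=\Pi_a(\omega)$, polarization of [H2] shows that the lemma applies to $Q(\Pi_a(\omega)\,\cdot\,,\Pi_b(\omega')\,\cdot\,)$. For $a=b=0$ this symbol vanishes by [H4]. We obtain the following.

\begin{lem}\label{null}
Under {\upshape[H1]}, {\upshape[H2]} and {\upshape[H4]}, each component of $Q(u,\tilde u)$ is a finite sum of terms $\cN_k(u_1,u_2)$ with $(a_1,a_2)\neq(0,0)$. Here $u_1$ and $u_2$ are polynomials in $R$ applied to components of $\Pi_{a_1}(R)u$ and $\Pi_{a_2}(R)\tilde u$.
\end{lem}

A function $u$ is radial if $\rho=\rho(|x|)$ and $v_p=w_p(|x|)x/|x|$, that is, if it is fixed by all rotations.

\begin{lem}\label{modif}
A system satisfying {\upshape[H1]} and {\upshape[H2]} agrees on radial functions with a complex hyperbolic system satisfying {\upshape[H1]}, {\upshape[H2]} and {\upshape[H4]}.
\end{lem}

\begin{proof}
By the classification of isotropic tensors \cite[Lemma 1.1]{YZ}, a system satisfying [H1] reads
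\begin{align*}
\partial_t\rho+B\dv v&=\textstyle\sum\Gamma_{ij}\rho_i\rho_j+\sum\Omega_{pq}\,v_p\cdot v_q,\\
\partial_tv+C\nabla\rho+E\curl v&=\textstyle\sum\Upsilon_{jq}\rho_jv_q+\sum\bar\Omega_{pq}\,v_p\times v_q,
\end{align*}
with constant coefficients. Replace $\bar\Omega$ by $0$ and $E$ by $i\Lambda$ times the identity, where $\Lambda$ exceeds the spectral radius of $A_1$. This has no effect on radial functions.

On the subspace where all $v_p$ are parallel to $\omega$, neither $A(\omega)$ nor $Q$ has changed. On the subspace where $\rho=0$ and $v_p\cdot\omega=0$, the eigenvalues are now $\pm\Lambda$. In each of these two eigenspaces all $v_p$ are multiples of one vector $e$ with $e\cdot e=0$. Hence [H2] holds.

The new kernel consists of the $(\rho,w\omega)$ with $C\rho=0$ and $Bw=0$. By [H2] the symmetrized forms $\Gamma(\rho,\rho')$ and $\Omega(w,w')$ and the form $\Upsilon(\rho,w')$ vanish separately on such arguments. This gives [H4].
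\end{proof}

\section{Linear Estimates}

We write $\|\cdot\|$ for the norm of $L^2(\R^3)$ and $\|\cdot\|_I$ for that of $L^2(I\times\R^3)$. The $P_\lambda$ are Littlewood--Paley projections to $\lambda/2\le|\xi|\le2\lambda$. Fix $\kappa$ with
\[
\tfrac12<\kappa<\min\big(\tfrac12+10^{-3},\,s-\tfrac12\big).
\]
Constants may depend on $s$, $\kappa$ and the system, and $c$ denotes a small constant.

\begin{defi}
A \emph{wave} of speed $a$, frequency $\lambda>0$, thickness $\ell\ge1/\lambda$, centre $y$ and radius $r(t)=\sigma+at$, $\sigma\in\R$, is a function
\[
u(t)=e^{-iy\cdot D-ir(t)|D|}g(t),\qquad g=\sum_j1_{I_j}(t)g_j,\qquad \sum_j\|\jb{x/\ell}^{100}g_j\|^2\le1 .
\]
The $I_j\subset[0,\infty)$ are finitely many disjoint intervals, and $\hat g_j$ is supported in $\lambda/2\le|\xi|\le2\lambda$. We put
\[
N=\lambda\ell,\qquad T(t)=\ell+|r(t)|,\qquad J=x-y-r(t)R .
\]
The space $S_a$ consists of the sums $\sum c_n\lambda_n^{-1/2}N_n^{-\kappa}u_n$, where the $u_n$ are waves of speed $a$. Its norm is the infimum of $\sum|c_n|$. Finally, $\|u\|_S=\sum_a\|\Pi_a(R)u\|_{S_a}$.
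\end{defi}

The use of step functions comes from the $U^2$ spaces of Koch and Tataru; see \cite{HHK}. The space $S_a$ is complete and invariant under translations and scaling, and $R$ is bounded on it. For $u\in S_a$ we have
\begin{equation}\label{besov}
\sum_\lambda\lambda^{1/2}\sup_t\|P_\lambda u(t)\|\lesssim\|u\|_{S_a},
\end{equation}
and $e^{ita|D|}u(t)$ has a limit in $\dot B^{1/2}_{2,1}$ as $t\to\infty$. Both facts are clear for a single wave.

A \emph{variant} $u'$ of a wave $u$ is a finite sum of waves with the same parameters, each multiplied by a bounded function of $t$, where the exponent $100$ may be lowered. It will be lowered by less than $20$ in total, and Section 4 needs only the exponent $20$. For smooth $m$ we have
\begin{equation}\label{calc}
\begin{gathered}
m(D/\lambda)u=u',\qquad Ju=\ell u',\qquad (x-y)u=Tu',\qquad [x_j,R_k]u=\lambda^{-1}u',\\
(|x-y|^2-r^2)u=\ell Tu',\qquad [|x-y|^2,R_k]u=\ell\lambda^{-1}u'.
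\end{gathered}
\end{equation}
Indeed $x-y$ acts on the profile $g$ as $x+rR$. So $|x-y|^2-r^2$ acts as $|x|^2+r(x\cdot R+R\cdot x)$. The second term commutes with $R_k$, because $\xi_k/|\xi|$ is homogeneous of degree zero.

\medskip
\noindent{\bf Proof of Lemma \ref{emb}.}
We use the coarea formula and Gustin's boxing argument; compare the decomposition of $BV$ functions in \cite{SSS}. Since $f=\sum_k\Delta^{-1}\partial_k(\partial_kf)$, it is enough to show $\|\Delta^{-1}\partial_kF\|_{X^s}\lesssim\|\nabla F\|_{L^1}$ for $0\le F\in L^{3/2}$.

Let $F_j=\min((F-2^j)_+,2^j)$ for $j\in\mathbb Z$. Then $F=\sum F_j$ and $\sum\|\nabla F_j\|_{L^1}=\|\nabla F\|_{L^1}$. By the coarea formula there is $t_j\in(2^{j-1},2^j)$ such that $E_j=\{F>t_j\}$ has perimeter at most $2^{1-j}\|\nabla F_{j-1}\|_{L^1}$. The maximal dyadic cubes $K$ in which $E_j$ has density above $1/16$ cover almost all of $E_j$, and the density in each is at most $1/2$. By the relative isoperimetric inequality their side lengths satisfy $\sum_K2^jd_K^2\lesssim\|\nabla F_{j-1}\|_{L^1}$. Write
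\[
F_j1_K=c_{j,K}\,d_K^{-2}g\big((x-y_K)/d_K\big),\qquad c_{j,K}=2^jd_K^2+\|\nabla F_j\|_{L^1(K)},
\]
with $g$ supported in the unit cube. Then $\sum c_{j,K}\lesssim\|\nabla F\|_{L^1}$, $|g|\le1$, and $g$ has total variation $O(1)$. Hence $\|g(\cdot+z)-g\|^2\lesssim|z|$, and $g$ is bounded in $H^{s-1}$.

It follows that $\Delta^{-1}\partial_kg$ is bounded in $H^s_{loc}$. For $|x|\geq4$ its derivatives of order $n$ are $O(|x|^{-2-n})$, so its smooth piece on $|x|\sim2^i$ has norm $O(2^{-i})$ in $X^s$. Summing and rescaling completes the proof.\hfill$\Box$

\begin{lem}\label{free}
$\|e^{-ita|D|}f\|_{S_a}\lesssim\|f\|_{X^s}$.
\end{lem}

\begin{proof}
By invariance, let $f$ be supported in the unit ball with $\|f\|_{H^s}\le1$. For $\lambda\ge1$ take $\ell=1$; then $P_\lambda f$ contributes $O(\lambda^{1/2+\kappa-s})$. For $\lambda<1$ take $\ell=1/\lambda$; then it contributes $O(\lambda^2)$.
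\end{proof}

\begin{lem}\label{duh}
Let $G$ be supported in a time interval $I$ with $|I|\le\tau$, and in frequencies $\lambda/2\le|\xi|\le2\lambda$. Let $J=x-y-(\sigma+at)R$ and $\lambda JG=G_0+G_1$. Suppose that $M_0\ge1$ and that, for some $f\in L^2(I)$,
\begin{gather*}
\|G(t)\|\le f(t),\qquad\|G_0(t)\|\le M_0f(t),\qquad\|G_1(t)\|\le M_1f(t),\\
\Big\|\int_{I'}e^{ita|D|}G_1\,dt\Big\|\le M_1\eta\,\tau^{1/2}\|f\|_{L^2(I')}\quad\text{for all intervals }I'\subset I.
\end{gather*}
Then
\[
\|\cD_aG\|_{S_a}\lesssim\lambda^{1/2}(M_0+M_1\eta^{1/2})^\kappa\,|I|^{(1-\kappa)/2}\tau^{\kappa/2}\|f\|_{L^2(I)}.
\]
\end{lem}

\begin{proof}
Normalize $\|f\|_{L^2(I)}=1$. Let $U^2$ be the atomic space generated by the step functions with $\sum\|g_j\|^2\le1$. Suppose that $H$ vanishes before $I$, is constant after $I$, and satisfies on $I$
\[
\|H(t)-H(t')\|\le\min(|t-t'|^{1/2},\eta\tau^{1/2})\|f\|_{L^2(t',t)}.
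\]
The right side is at most $(\eta\tau)^{1/2}|\mu(t)-\mu(t')|^{3/4}$, where $\mu'=\tau^{-1}+f^2$. Let $H_n$ be the step approximation on $2^n$ intervals with equal increments of $\mu$. Then $\|H_{n+1}-H_n\|_{U^2}\lesssim(\eta\tau)^{1/2}2^{-n/4}$, so $\|H\|_{U^2}\lesssim(\eta\tau)^{1/2}$.

Write $\cD_aG=e^{-iy\cdot D-i(\sigma+at)|D|}h(t)$. Then $xh$ is the profile of $\cD_aJG$. Apply the preceding bound to $G_1$, and with $(\eta,\tau)$ replaced by $(1,|I|)$ to $G$ and $G_0$. This gives
\[
\|h\|_{U^2}\lesssim\alpha_0:=|I|^{1/2},\qquad\|\lambda xh\|_{U^2}\lesssim\alpha_1:=(M_0+M_1\eta^{1/2})\tau^{1/2}.
\]
Take a dyadic partition of unity $\chi_N$, $N\ge1$, adapted to $\jb{\lambda x}\sim N$. Then $h=\sum_N(P_{\lambda/2}+P_\lambda+P_{2\lambda})\chi_Nh$. The $N$-th term is a sum of profiles of thickness $2N/\lambda$, with total coefficient $O(\min(\alpha_0,\alpha_1/N))$. Finally $\sum_NN^\kappa\min(\alpha_0,\alpha_1/N)\lesssim\alpha_0^{1-\kappa}\alpha_1^\kappa$.
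\end{proof}

The next lemma says that a free wave spends little time in a thin shell, unless it travels with the shell. Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$.

\begin{lem}\label{shell}
Let $z=e^{-itb|D|}z_0$ have frequency $\sim\lambda$, with $\|z_0\|\le1$. Let $r=\sigma+at$ satisfy $|r|\sim T$ on an interval $I$, where $|I|\lesssim\tau\lesssim T$. For $(\lambda\tau)^{-1}\lesssim\delta\lesssim1$ put
\[
h=\delta^{1/6}\tau,\qquad n=x/r(t),\qquad W=\chi\big((|x|^2-r^2)/(hT)\big).
\]
Then $\|Wqz\|_I\lesssim\delta^{1/24}\tau^{1/2}$ in each of the following cases:

{\upshape(a)} $q=b\,n\cdot R-a$;

{\upshape(b)} $q=bR_j-an_j$ and $\tau\sim T$;

{\upshape(c)} $q=1$, $\tau\sim T$ and $|a|\ne|b|$.
\end{lem}

\begin{proof}
We may assume that $\delta$ is small. First replace $R$ by $\omega\in S^2$ and $x$ by a ray $x_0+tb\omega$. Along the ray $P=|x|^2-r^2$ is a polynomial in $t$, with
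\[
P'=2r(b\,n\cdot\omega-a),\qquad P''=2(b^2-a^2).
\]
On the support of $W$ we have $|P|\lesssim hT$ and $|n|\lesssim1$. Hence $\int_IW^2|b\,n\cdot\omega-a|\,dt\lesssim h$. If $|a|\ne|b|$, then also $\int_IW^2dt\lesssim(hT)^{1/2}$. If $|a|=|b|$, then $|b\omega-an|^2=a^2P/r^2-2a(b\,n\cdot\omega-a)$. So in all three cases
\begin{equation}\label{ray}
\int_I|(Wq)(t,x_0+tb\omega,\omega)|^2dt\lesssim\delta^{1/12}\tau .
\end{equation}

We pass to waves by the usual wave packet transform. Let $d=\delta^{1/3}\tau$ and $F_\zeta=d^{3/2}\varphi(d(D-\zeta))F$, where $\varphi\in C_c^\infty$ and $\|\varphi\|=1$. The map $F\mapsto F_\zeta(x)$ is an isometry into $L^2(dx\,d\zeta)$. By Plancherel's theorem in $\zeta$, it commutes with multiplication by $W$ or $Wn$ up to an operator of norm $O(d/h)$. Put $\omega=\zeta/|\zeta|$. For $|\xi|\sim\lambda$ and $|\xi-\zeta|\lesssim1/d$ we have
\[
\xi/|\xi|=\omega+O\big(1/(\lambda d)\big),\qquad|\xi|=\xi\cdot\omega+O\big(1/(\lambda d^2)\big).
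\]
Translate time so that $0\in I$. Since $d/h+1/(\lambda d)+\tau/(\lambda d^2)\lesssim\delta^{1/6}$, we get for each $t\in I$
\[
(Wqz)_\zeta(t,x)=(Wq)(t,x,\omega)\,(z_0)_\zeta(x-tb\omega)+O_{L^2(dx\,d\zeta)}(\delta^{1/6}).
\]
Now square, integrate in $t$ and use \eqref{ray}.
\end{proof}

\section{Bilinear Estimates in $L^2$}

In Sections 4--6, $u_1$ and $u_2$ are waves whose parameters carry the indices $1$ and $2$. We assume $(a_1,a_2)\ne(0,0)$ and $\lambda_2\lesssim\lambda_1$. We work on a bounded interval $I$ on which each $T_i(t)$ is comparable to a constant $T_i$. Thus $|I|\lesssim T_i$ if $a_i\ne0$. Put
\begin{gather*}
p_i=\frac{N_i}{T_i},\qquad M=N_1+\lambda_2T_1,\qquad\theta=\frac{N_1}M,\qquad Y=\frac{T_2}{\ell_2},\\
\nu=\jb{\lambda_2\min(T_1,T_2)}^{-1/2}.
\end{gather*}
The number $p_i$ is the frequency of $u_i$ tangential to its shell. Note that $p_2\lesssim\lambda_2$ and $\min(p_1,\lambda_2)\sim\lambda_2\theta$.

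\begin{lem}\label{L2}
Let $F=\cN_k(u_1',u_2')$ or $F=\nu u_1'u_2'$. Then
\begin{equation}\label{two}
\|F\|_I\lesssim(\lambda_2/T_2)^{1/2}(\theta N_2)^{1/2}.
\end{equation}
If $|I|\lesssim T_2$, then also
\begin{equation}\label{one}
\|F\|_I\lesssim(\lambda_2/T_2)^{1/2}\min\big(\theta N_2Y,\ N_2Y^{-1/24}\big).
\end{equation}
If $|a_1|\ne|a_2|$, the same bounds hold for $F=u_1'u_2'$.
\end{lem}

\begin{proof}
When $|a_1|\ne|a_2|$, products are sums of null forms by Lemma \ref{div}, so the two are interchangeable. We drop the primes. By summing squares over pairs of steps, we may take the profiles $g_i$ constant in time. We may also assume $|r_i|\sim T_i$ on $I$. Indeed, if $T_i\lesssim\ell_i$, we add a large multiple $C\ell_i$ to $r_i$ and replace $g_i$ by $e^{iC\ell_i|D|}g_i$.

\medskip
{\bf Step 1: a pointwise bound.} Let $u$ be one of the waves, centred at $0$. Then $u=K*g$, where $\hat K=e^{-ir|\xi|}\psi(\xi/\lambda)$ and $\psi$ is a cutoff to an annulus. The standard kernel bound is
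\[
|K|+\lambda|JK|\lesssim\lambda^2T^{-1}\jb{\lambda(|x|-|r|)}^{-11}.
\]
Put $\cK=\lambda\jb{\lambda(|x|-|r|)}^{-10}$ and $dm=\jb{y/\ell}^4|g(y)|^2dy$. The integral of $\jb{y/\ell}^{-4}$ over any sphere is $O(\ell^2)$. So Cauchy--Schwarz gives, for any $Z\ge0$,
\begin{equation}\label{cs}
\Big(\frac\lambda T\int\cK(t,x-y)Z(y)|g(y)|\,dy\Big)^2\lesssim p^2\int\cK(t,x-y)Z(y)^2\,dm(y).
\end{equation}
In particular $|u|^2\lesssim p^2\,\cK*m$, and $|u_2|^2\lesssim\lambda_2p_2^2$. The integral of $|u_2|^2$ over any sphere is $O(\lambda_2)$, since $|u_2|^2\lesssim|u_2|^2*\lambda_2^3\jb{\lambda_2x}^{-4}$. Therefore
\begin{equation}\label{fixed}
\|u_1u_2(t)\|^2\lesssim\lambda_2\min(p_1,p_2)^2\lesssim\lambda_2^3\theta^2 .
\end{equation}
This gives the first bound in \eqref{one}.

If $|a_1|\ne|a_2|$ and $|I|\lesssim T_2$, apply Lemma \ref{shell}(c) to translates of $u_1$, with $r=r_2$, $\tau=T_2$ and $\delta=(\lambda_2T_2)^{-1}\le Y^{-1}$. Since $\cK_2\lesssim\lambda_2(W^2+\delta)$, we get $\|u_1u_2\|_I^2\lesssim p_2^2\lambda_2T_2Y^{-1/12}$. This is the second bound in \eqref{one} for unequal speeds.

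\medskip
{\bf Step 2: the energy flux.} Let $u$ have speed $a$, and let $z$ be the other wave, with speed $b$ and $|b|\le|a|$. We claim that
\begin{equation}\label{flux}
\|\cN_k(u,z)\|_I\lesssim p,
\end{equation}
where $p$ belongs to $u$. The argument follows Klainerman and Machedon \cite{KM}, with the flux written as in Alinhac's ghost weight method \cite{A}. Let $a'=\frac d{dt}|r|=\pm a$ and $e=(x-y)/|x-y|$. Multiply the conservation law
\[
\partial_t(|z|^2+|Rz|^2)+2b\dv\operatorname{Re}(\bar zRz)=0
\]
by $a'\,\Xi(|x-y|-|r|)$, where $\Xi$ is a bounded primitive of $\lambda\jb{\lambda\,\cdot\,}^{-10}$. Integration gives
\[
\int_I\int\cK(t,x-y)\big(|a'ez-bRz|^2+(a^2-b^2)|Rz|^2\big)dx\,dt\lesssim1 .
\]
Since $RK=(xK-JK)/r$, we have $aRK=a'\frac x{|x|}K+O(T^{-2}\cK)$. Thus $|\cN_k(u,z)|^2$ is bounded by the left side of \eqref{cs}, with $Z=|a'ez-bRz|+|z|/(\lambda T)$. The last term of $Z$ contributes $p^2\lambda|I|(\lambda T)^{-2}\lesssim p^2$ after integration. This proves \eqref{flux}.

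If $|a_1|=|a_2|$, then \eqref{flux} applies to both waves and $|I|\lesssim\min(T_1,T_2)$. With \eqref{fixed}, this gives $\|F\|_I\lesssim\min(p_1,p_2)$ for both kinds of $F$. That implies \eqref{two} and \eqref{one}.

\medskip
{\bf Step 3: two centres.} It remains to prove \eqref{two} for unequal speeds. Use the indices $+$ and $-$, with $|a_+|>|a_-|$. If $p_+\le p_-$, then \eqref{flux} suffices. Otherwise we must show
\begin{equation}\label{goal}
\|u_+u_-\|_I^2\lesssim\min(p_+,\lambda_2)\,p_- .
\end{equation}
By a finite partition, let each $\hat g_i$ be supported in a ball of radius $c\lambda_i$. Let $L=c\min\{T_i:a_i\ne0\}$, so that $1/L\lesssim p_+$. We cover $I$ by $O(1)$ smooth time cutoffs of scale $L$, on whose supports $|r_i|\sim T_i$.

For either wave, the Fourier transform of $|u|^2$ at $k$ is a constant times
\[
e^{-ik\cdot y}\int e^{-ir(t)\phi(k,\xi)}\hat g(\xi+k)\overline{\hat g(\xi)}\,d\xi,\qquad\phi(k,\xi)=|\xi+k|-|\xi| .
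\]
Only $|k|\le2c\min(\lambda_1,\lambda_2)$ will occur. Put
\[
d=|k\times\xi|/\lambda,\qquad w=p+(|k|/T)^{1/2},\qquad G=\sum_{|\alpha|\le10}\ell^{-|\alpha|}|\partial^\alpha\hat g| .
\]
We have $|\nabla_\xi\phi|\sim d/\lambda$ and $|\nabla_\xi^j\phi|\lesssim|k|\lambda^{-j}$. Insert a smooth cutoff in $d/w$, and integrate by parts ten times in $\xi$ where $d\geq w$. Each integration gains
\[
\frac\lambda{Td}\Big(\ell+\frac{|k|}{\lambda d}\Big)=\frac pd+\frac{|k|}{Td^2}\lesssim\frac wd .
\]
The amplitude becomes $B_0+(T/r(t))^{10}B_1$, where $B_0$ and $B_1$ are independent of $t$ and are $O(\jb{d/w}^{-10}G(\xi)G(\xi+k))$.

Apply Plancherel's theorem to $\int|u_+|^2|u_-|^2dx$, and integrate in $t$ against the cutoff. Write $\xi$ and $\eta$ for the variables of $u_+$ and $u_-$, and let $\Phi=a_+\phi(k,\xi)-a_-\phi(k,\eta)$. The result is bounded by a constant times
\begin{equation}\label{quad}
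\iiint L\jb{L\Phi}^{-10}\jb{d_+/w_+}^{-10}\jb{d_-/w_-}^{-10}G_+(\xi)^2G_-(\eta)^2\,dk\,d\xi\,d\eta .
\end{equation}
Here we used Cauchy--Schwarz and the invariance of the weights under $(k,\xi,\eta)\mapsto(-k,\xi+k,\eta+k)$.

As a function of $k$, $\Phi$ is Lipschitz and vanishes at $0$. Since $|a_+|>|a_-|$ and $c$ is small, its derivative in the direction of $\xi$ has constant sign and modulus $\gtrsim1$. Hence $|k|\lesssim d_++|\Phi|$, and so $\jb{L\Phi}\jb{d_+/w_+}\gtrsim\jb{k/p_+}^{1/2}$. It is therefore enough to prove, for fixed $\xi$ and dyadic $h\lesssim\lambda_2$, that
\begin{equation}\label{dyad}
\iint_{|k|\sim h}L\jb{L\Phi}^{-2}\jb{d_-/w_-}^{-10}G_-(\eta)^2\,dk\,d\eta\lesssim hp_- .
\end{equation}
Indeed \eqref{quad} is then $O(\sum_h\jb{h/p_+}^{-4}hp_-)$, which gives \eqref{goal}.

Let $\Psi$ be any function of $k$ with the monotonicity just described. For $E>0$ and $|\eta|\sim\lambda_-$,
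\begin{equation}\label{slab}
\int_{|k|\sim h}L\jb{L\Psi}^{-2}\jb{d_-(k,\eta)/E}^{-2}dk\lesssim hE .
\end{equation}
To see this, note that $d_-\gtrsim|k\cdot e|$ for a unit vector $e$ orthogonal to $\xi$ and $\eta$. Integrate first along $\xi$ and then along $e$.

If $hT_-\le N_-^2$, then $w_-\sim p_-$, and \eqref{slab} gives \eqref{dyad}. Otherwise $w_-^2\sim h/T_-$ and $w_-\lesssim E:=h/N_-$. We have
\[
|k|^2-\phi(k,\eta)^2=2\big(|\eta+k||\eta|-(\eta+k)\cdot\eta\big)\sim d_-^2,\qquad L|a_-|\lesssim T_- .
\]
So $L|\Phi-\Psi|\lesssim(d_-/w_-)^2$ for one of the two functions $\Psi=a_+\phi(k,\xi)\pm a_-|k|$. These do not depend on $\eta$. We may thus replace the weight in \eqref{dyad} by $L\jb{L\Psi}^{-2}\jb{d_-/w_-}^{-6}$.

By Sobolev's inequality, $G_-(\eta)^2$ is bounded by the average of a function $\tilde G(\eta')^2$ over $|\eta'-\eta|\le c/\ell_-$, where $\|\tilde G\|\lesssim1$. Fix $\eta'$ and average over $\eta$ instead. The vector $k\times\eta/\lambda_-$ then ranges over a disc of radius $\sim E$, with density $O(E^{-2})$. So the average of $\jb{d_-/w_-}^{-6}$ is $O\big((w_-/E)^2\jb{d_-(k,\eta')/E}^{-2}\big)$. By \eqref{slab}, the left side of \eqref{dyad} is $O(hw_-^2/E)=O(hp_-)$.
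\end{proof}

\section{Bilinear Estimate with Nonzero Speed}

Put
\[
\cC(I)=\|\cD_{a_3}(1_I\,\cN_k(u_1,u_2))\|_{S_{a_3}} .
\]
Let $\beta$ be any number such that $\|F\|_I\lesssim\beta$ for all $F=\cN_k(u_1',u_2')$ and $F=\nu u_1'u_2'$. The letter $f$ will denote a function $\sum c_n\|F_n(t)\|$, with such $F_n$ and with $\sum|c_n|\lesssim1$. Thus $\|f\|_{L^2(I)}\lesssim\beta$. We write $O(f)$ for a function whose $L^2_x$ norm at time $t$ is $O(f(t))$.

For $F=\cN_k(u_1',u_2')$, let $[m]F$ be obtained by inserting the factor $m(\xi_1,\xi_2,\xi_3)$ into the Fourier representation of $F$. Here $\xi_1,\xi_2$ are the input frequencies and $\xi_3=\xi_1+\xi_2$. Let $\omega_i=\xi_i/|\xi_i|$. For $i=1,2$ we have $1/\nu\lesssim(\lambda_iT_i)^{1/2}$, and \eqref{calc} gives
\begin{align}
(x-y_i)F&=r_i[\omega_i]F+\big(\ell_i+(\nu\lambda_i)^{-1}\big)O(f),\label{c1}\\
(|x-y_i|^2-r_i^2)F&=\ell_iT_i\,O(f).\label{c2}
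\end{align}
The coefficient of $O(f)$ in \eqref{c1} is $O((\ell_iT_i)^{1/2})$. For $i=1$ it is also $O(M\theta^{1/2}/\lambda_1)$, because $1/\nu\lesssim M^{1/2}$.

\begin{lem}\label{local}
We have
\begin{equation}\label{crude}
\cC(I)\lesssim\lambda_1^{1/2}(\lambda_1T_2)^\kappa|I|^{1/2}\beta .
\end{equation}
Suppose that $|I|\lesssim T_2$, and that either $\lambda_2\le c\lambda_1$, or $\lambda_2\sim\lambda_1$ and $T_1\lesssim T_2$. Then
\begin{equation}\label{fine}
\cC(I)\lesssim\lambda_1^{1/2}M^\kappa(\theta+Y^{-1})^{1/200}(|I|/T_2)^{1/5}\,T_2^{1/2}\beta .
\end{equation}
\end{lem}

\begin{proof}
Let $G=P_{\lambda_3}\cN_k(u_1,u_2)$, where $\lambda_3\lesssim\lambda_1$ is dyadic. We divide $I$ into $n=\lceil|I|/\tau\rceil$ equal intervals $I'$, for a length $\tau$ to be chosen. On each $I'$, with left endpoint $t'$, we choose a centre and a radius $r_3$ of slope $a_3$, and apply Lemma \ref{duh}.

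For \eqref{crude} take $\tau=T_2$, the centre $y_2$ and $r_3=a_3(t-t')$. By \eqref{c1}, $\lambda_3JG=\lambda_1T_2\,O(f)$. Use Lemma \ref{duh} with $G_1=0$ and with $|I'|$ in place of $\tau$. Then sum over $I'$ by Cauchy--Schwarz, and sum over $\lambda_3$.

If $\ell_1/T_2\ge\theta^{1/2}$, then $\lambda_1T_2\le M\theta^{1/2}$, and \eqref{fine} follows from \eqref{crude}. So assume $\ell_1/T_2\le\theta^{1/2}$. We now use the centre $y_1$. By \eqref{c1},
\begin{equation}\label{JG}
\lambda_3JG=M\theta^{1/2}O(f)+G_1,\qquad G_1=[\lambda_3(r_1\omega_1-r_3\omega_3)]G .
\end{equation}

\medskip
{\bf Step 1: choice of $\tau$ and $r_3$.} Call $m$ regular if it is a smooth function of $(\xi_1/\lambda_1,\xi_2/\lambda_2,\xi_3/\lambda_3)$ near the product of the three annuli, with uniform bounds. We arrange that $\lambda_3(r_1\omega_1-r_3\omega_3)$ is a finite sum of terms $Mb(t)qm$. Here $b$ is bounded, $m$ is regular and independent of $I'$, and for some $i\in\{1,2\}$ either
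\[
\text{(a) }\ q=a_3\,\omega_i\cdot\omega_3-a_i,\ \ \tau\lesssim T_i,\qquad\text{or}\qquad
\text{(b) }\ q=(a_3\omega_3-a_i\omega_i)_j,\ \ \tau=T_i .
\]
If $\lambda_2\le c\lambda_1$, the substitution $\xi_1=\xi_3-\xi_2$ gives
\begin{equation}\label{kick}
\lambda_3(\omega_1-\omega_3)=\lambda_2\,m_0(\xi_2,\xi_3),
\end{equation}
where $m_0$ is regular and vanishes when $\omega_2=\pm\omega_3$. There are three cases.

\smallskip
{\bf Case 1:} $a_3=a_1$, and either $\lambda_2\le c\lambda_1$ or $a_1=0$. Take $i=2$, $\tau=T_2$ and $r_3=r_1$. If $\lambda_2\le c\lambda_1$, apply Lemma \ref{div} to $m_0$ with the speeds $a_3,a_2$. Otherwise $\lambda_3T_1\lesssim M$ and $|a_3|\ne|a_2|$, so Lemma \ref{div} applies to every symbol. In both situations we obtain (b).

\smallskip
{\bf Case 2:} $a_3\ne a_1$ and $\lambda_2\le c\lambda_1$. Take $i=1$, $\tau=\min(M/\lambda_1,T_2)$ and $r_3=r_1+(a_3-a_1)(t-t')$. Use \eqref{kick} and $\lambda_3|r_3-r_1|\lesssim M$. Since $a_3\omega_1\cdot\omega_3-a_1=a_3-a_1+O(c^2)$, we can divide by it and obtain (a).

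\smallskip
{\bf Case 3:} $\lambda_2\sim\lambda_1$, $T_1\lesssim T_2$ and $(a_1,a_3)\ne(0,0)$. Now $M\sim\lambda_1T_1$. Take $i=1$ and $\tau=T_1$. If $a_3=\pm a_1$, take $r_3=\pm r_1$, so that $r_1\omega_1-r_3\omega_3=(r_1/a_1)(a_1\omega_1-a_3\omega_3)$. Otherwise take $r_3=a_3(t-t')$ and use Lemma \ref{div}. We obtain (b).

\smallskip
In every case $n\tau\lesssim T_2$, and
\begin{equation}\label{delta}
\delta:=\frac{\ell_i+\lambda_3^{-1}}\tau\lesssim\frac{\lambda_1}{\lambda_3}\,\frac{\ell_i}\tau\lesssim\frac{\lambda_1}{\lambda_3}(\theta+Y^{-1})^{1/2}.
\end{equation}

\medskip
{\bf Step 2: the gain.} We claim that $G_1=M\,O(f)$ and that
\begin{equation}\label{gain}
\Big\|\int_{I''}e^{ita_3|D|}G_1\,dt\Big\|\lesssim M\delta^{1/24}\tau^{1/2}\|f\|_{L^2(I'')}\qquad(I''\subset I'),
\end{equation}
with $f$ independent of $I'$ and $I''$. Expand each $m$ in a Fourier series in its three variables. The coefficients decrease rapidly, while the resulting translations of $u_1,u_2$ cost only a polynomial factor. So we may replace $G_1$ by $Mb(t)P_{\lambda_3}[q]F$, with $F=\cN_k(u_1',u_2')$. The first claim is now clear, and it implies \eqref{gain} unless $\delta$ is small.

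For small $\delta$ we have $|r_i|\sim T_i$. Let $W$ and $\mathbf n=(x-y_i)/r_i$ be as in Lemma \ref{shell}, for the shell of $u_i$. By \eqref{c2}, applied to $F$ and to $[\omega_i]F$, and by \eqref{c1},
\[
F=WF+\delta^{1/2}O(f),\qquad[\omega_i]F=W\mathbf nF+\delta^{1/2}O(f).
\]
Let $z=e^{-ita_3|D|}P_{\lambda_3}z_0$ with $\|z_0\|\le1$. Moving the factor $\omega_3$ onto $z$, we find
\[
|\langle[q]F,z\rangle|\lesssim f(t)\big(\|W\tilde qz(t)\|+\delta^{1/2}\big).
\]
Here $\tilde q=a_3\mathbf n\cdot R-a_i$ in case (a), and $\tilde q=a_3R_j-a_i\mathbf n_j$ in case (b). Lemma \ref{shell}, Cauchy--Schwarz in $t$ and duality give \eqref{gain}.

\medskip
{\bf Step 3: summation.} By \eqref{JG}, \eqref{gain}, Lemma \ref{duh} and Cauchy--Schwarz over the intervals $I'$, the frequency $\lambda_3$ contributes at most a constant times
\[
\lambda_3^{1/2}M^\kappa(\theta^{1/2}+\delta^{1/48})^\kappa|I|^{(1-\kappa)/2}(n\tau)^{\kappa/2}\beta .
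\]
Insert \eqref{delta} and sum over $\lambda_3\lesssim\lambda_1$. This gives \eqref{fine}, since $\kappa/96>1/200$ and $(1-\kappa)/2>1/5$.
\end{proof}

Under the hypotheses of \eqref{fine}, Lemma \ref{L2} allows $\beta=(\lambda_2/T_2)^{1/2}\beta_0$, where
\[
\beta_0=\min\big((\theta N_2)^{1/2},\ \theta N_2Y,\ N_2Y^{-1/24}\big).
\]
Let $\gamma=2\kappa-1<1/500$. Take the geometric mean of the first entry with each of the others, with weights $1-\gamma$ and $\gamma$. This gives
\[
\beta_0\le(\theta N_2)^\kappa\min\big(Y^\gamma,\ \theta^{-\gamma}Y^{-\gamma/24}\big).
\]
In \eqref{fine} we use the first bound for the term $Y^{-1/200}$ and the second for $\theta^{1/200}$. Since $M\theta=N_1$, the result is
\begin{equation}\label{key}
\cC(I)\lesssim(\lambda_1\lambda_2)^{1/2}(N_1N_2)^\kappa\,Y^{-\gamma/24}(|I|/T_2)^{1/5}.
\end{equation}

\noindent{\bf Proof of Theorem \ref{bil}, first part.}
We have $S_a\subset L^\infty_tL^3_x$ and $L^{3/2}\subset\dot H^{-1/2}$, so $\cD_{a_3}\cN_k$ may be applied to the defining series term by term. It is thus enough to prove, for two waves, that
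\begin{equation}\label{atom}
\cC([0,\infty))\lesssim(\lambda_1\lambda_2)^{1/2}(N_1N_2)^\kappa .
\end{equation}
The statement is symmetric in the indices. If the frequencies are not comparable, we label the waves so that $\lambda_2\le c\lambda_1$. If they are comparable, we split $[0,\infty)$ into $O(1)$ intervals, and label the waves on each so that $T_1(t)\le T_2(t)$.

Suppose that $a_2\ne0$ in this labelling. For each dyadic $Y\geq1$, the set where $Y\le T_2(t)/\ell_2<2Y$ consists of at most two intervals of length $O(T_2)$. If $a_1\ne0$, we divide these further according to the dyadic size of $T_1$. Each size gives $O(1)$ intervals of length $O(\min(T_1,T_2))$, and only $O(1)$ sizes exceed $T_2$. Hence $\sum_I(|I|/T_2)^{1/5}\lesssim1$ for each $Y$. Summing \eqref{key} over $I$ and $Y$ gives the bound in \eqref{atom}.\hfill$\Box$

\section{Bilinear Estimate with Zero Speed}

\noindent{\bf Proof of Theorem \ref{bil}, second part.}
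Let $a_2=0$, so that $a_1\ne0$ and $T_2$ is constant. The set where $T_1(t)\le T_2$ has length $O(T_2)$ and is treated as above. On the remaining set we have $\lambda_2\le c\lambda_1$, by our labelling. We divide it into intervals $I$ of length $L=\ell_1+T_2$, apart from shorter end pieces. On each of them $T_1(t)$ is comparable to a constant.

The two shells meet only while $\Delta(t)=\big||y_1-y_2|-|r_1(t)|\big|$ is $O(L)$. To make this quantitative, write
\[
|y_1-y_2|^2-r_1^2=(|x-y_1|^2-r_1^2)-2(x-y_1)\cdot(x-y_2)+|x-y_2|^2 .
\]
By \eqref{calc}, multiplication by the right side turns a product of variants into $LT_1$ times a finite sum of such products. If $\Delta\ge L$, the left side has modulus $\gtrsim\Delta T_1$. Using this twice improves all the bounds of Lemma \ref{L2} by the factor
\[
\epsilon_I=\jb{\inf_I\Delta/L}^{-2},\qquad\text{and}\qquad\sum_I\epsilon_I\lesssim1 .
\]
If $\ell_1\le T_2$, then $|I|\lesssim T_2$, and \eqref{key} holds with the extra factor $\epsilon_I$. If $\ell_1>T_2$, then \eqref{crude} and \eqref{two} give
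\begin{align*}
\cC(I)&\lesssim\epsilon_I\,\lambda_1^{1/2}(\lambda_1T_2)^\kappa\ell_1^{1/2}(\lambda_2N_2/T_2)^{1/2}\\
&=\epsilon_I\,(\lambda_1\lambda_2)^{1/2}N_1^\kappa N_2^{1/2}(T_2/\ell_1)^{\kappa-1/2}.
\end{align*}
In both cases the sum over $I$ gives \eqref{atom}.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
By Lemma \ref{free}, Lemma \ref{null} and Theorem \ref{bil}, equation \eqref{int} has the form $u=u_{\rm lin}+\mathcal B(u,u)$. Here $\|u_{\rm lin}\|_S\lesssim\|u_0\|_{X^s}$, and $\mathcal B$ is a bounded bilinear map on $S$. For small data the contraction principle gives a unique solution in a small ball, and it is an analytic and Lipschitz function of $u_0$. If the system and the data are real, so are the iterates.

Each $P_\lambda u$ is continuous in time by \eqref{int}, so \eqref{besov} gives continuity in $\dot B^{1/2}_{2,1}$. Scattering holds for every element of $S$. If $u_0\in C_c^\infty$, then $y\mapsto u_0(\cdot-y)$ is a smooth map into $X^s$. Hence $y\mapsto u(t,\cdot-y)$ is a smooth map into $S$. All spatial derivatives of $u$ then lie in $L_t^\infty L^3_x$, and $u$ is smooth by the equation. The last assertion follows from Lemma \ref{emb}.\hfill$\Box$

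\medskip
\noindent{\bf Proof of Theorem \ref{rad}.}
Apply the preceding proof to the system of Lemma \ref{modif}. By [H1] its iteration map preserves the closed subspace of radial functions. On that subspace both the map and the norm of $S$ agree with those of the original system.\hfill$\Box$

\section{Formation of Singularities}

The examples are written in complex form. Separating real and imaginary parts gives real systems that satisfy the same hypotheses. Both contain the equations
\begin{equation}\label{block}
\partial_t\rho+\dv w=\rho^2-w\cdot w+H,\qquad\partial_tw+\nabla\rho+2i\curl w=0 .
\end{equation}
The eigenvalues of this block are $\pm1$, with $w=\pm\rho\omega$, and $\pm2$, with $\rho=0$ and $w\cdot w=0$. So $\rho^2-w\cdot w$ vanishes on every eigenspace.

We use Nirenberg's transformation. Let $\Box=\partial_t^2-\Delta$. If $\Box\psi=-H\psi$, then $(\rho,w)=(-\partial_t\psi,\nabla\psi)/\psi$ solves \eqref{block} as long as $\psi\ne0$. Suppose that $\psi$ is smooth, equals $1$ outside a cone, and has no zero at $t=0$ but has one later. Since $\psi(t)=\psi(0)\exp(-\int_0^t\rho)$, the function $\rho$ becomes unbounded at the first zero. Classical solutions are unique, so this is blow-up.

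\medskip
\noindent{\bf Proof of Theorem \ref{blow}(i).}
Add scalars $\sigma,V$ and vectors $b,e_1,e_2,e_3$. Take $H=V\sigma$ and
\begin{gather*}
\partial_te_j+2i\curl e_j=0,\qquad\partial_tV=b\cdot e_3,\\
\partial_t\sigma+\dv b=0,\qquad\partial_tb+\nabla\sigma=e_1\times e_2 .
\end{gather*}
For the eigenvalues $\pm1$ we have $e_j=0$ and $V=0$. For $\pm2$ the $e_j$ are proportional to one vector, and $b$, $\sigma$, $V$ vanish. For $0$ we have $e_j\parallel\omega$, $b\cdot\omega=0$, and $\sigma$, $\rho$, $w$ vanish. Thus [H1] and [H2] hold.

Fix small $\phi_1,\phi_2,\phi_3\in C_c^\infty$ with $\mathcal J=\det(\nabla\phi_1,\nabla\phi_2,\nabla\phi_3)\not\equiv0$. For any solution of $\Box\zeta=0$, the added equations are solved by
\begin{gather*}
e_j=\nabla\phi_j,\qquad\sigma=\partial_t\zeta,\qquad b=t\,\nabla\phi_1\times\nabla\phi_2-\nabla\zeta,\\
V=\frac{t^2}2\mathcal J-\int_0^t\nabla\zeta\cdot\nabla\phi_3\,dt' .
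\end{gather*}
Choose a free wave $\zeta_*$ with $C_c^\infty$ data such that $H_*=\frac12\mathcal J\partial_t\zeta_*\not\equiv0$. Put $\zeta=\alpha n^{-2}\zeta_*(t-n,x)$, with $\alpha\in\mathbb C$ and $n$ large. At $t=0$ the derivatives of $\zeta$ are $O(|\alpha|n^{-3})$ and are supported in a shell of volume $O(n^2)$. So the data of $(\sigma,b)$ are $O(|\alpha|/n)$ in $W^{k,1}$.

By Huygens' principle, $H(t+n,x)$ is supported in a fixed compact set. It converges uniformly to $\alpha H_*$, locally uniformly in $\alpha$. Let $\psi_n$ solve $\Box\psi_n=-H\psi_n$ with data $(1,0)$. Let $\Box^{-1}$ be the forward solution operator, and choose $(t_*,x_*)$ with $\Box^{-1}H_*(t_*,x_*)\ne0$. We have $\|\Box^{-1}F(t)\|_\infty\le\int_{-\infty}^t(t-t')\|F(t')\|_\infty dt'$. Hence the entire functions $\alpha\mapsto\psi_n(t_*+n,x_*)$ converge locally uniformly to
\[
\sum_{j\ge0}(-\alpha)^j\big((\Box^{-1}H_*)^j1\big)(t_*,x_*),
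\]
whose coefficients are $O(C^j/(2j)!)$. This limit is nonconstant and has order at most $1/2$, so it has a zero by Hadamard's theorem. By Hurwitz's theorem, $\psi_n(t_*+n,x_*)=0$ for a bounded sequence $\alpha=\alpha_n$ and all large $n$. The corresponding solutions blow up. Their data are as small as we wish, once the $\phi_j$ are small and $n$ is large.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{blow}(ii).}
Add one scalar $V$ with $\partial_tV=0$, and take $H=V\rho$. The kernel of $A(\omega)$ is the $V$ axis, so [H1], [H2] and [H4] hold. The equation for $\psi$ is $\cL\psi:=\Box\psi-V\partial_t\psi=0$. As in Lindblad's examples \cite{L}, we concentrate along a ray.

Let $\zeta\in C_c^\infty(\{|x|<2\})$, with $0\le\zeta\le1$ and $\zeta=1$ on the unit ball. For small $\delta$ put
\[
V=\Lambda\,\zeta(x_1/\delta,x_2/\delta,x_3),\qquad\Lambda=(\log\delta)^2 .
\]
Then $\|V\|_{W^{s,p}}\lesssim\Lambda\delta^{2/p-s}\to0$ for $0\le s<2/p$. Let $K_\delta$ be the best constant in
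\[
\sup_{0\le t\le1}\|\varphi(t)\|_\infty\le K_\delta\|(\varphi,\partial_t\varphi)(0)\|_{C^3}
\]
for solutions of $\cL\varphi=0$ with data in $C_c^\infty(\{|x|<4\})$. We show by geometric optics that $K_\delta\to\infty$.

Let $\lambda=\delta^{-5}$ and $\tilde\varphi=e^{i\lambda(x_3-t)}\sum_{j=0}^{20}\lambda^{-j}b_j$, where $b_{-1}=0$ and
\[
(2\partial_t+2\partial_3-V)b_j=-i\cL b_{j-1},\qquad b_0(0)=\zeta,\qquad b_j(0)=0\quad(j\ge1).
\]
Since $0\le V\le\Lambda$, induction gives $|\partial^\alpha b_j|\lesssim\delta^{-2|\alpha|-4j}e^{\Lambda t/2}$ for $0\le t\le1$. Also $b_0=e^{\Lambda/2}$ at $t=1$, $x=(0,0,1)$, so $|\tilde\varphi|\ge\frac12e^{\Lambda/2}$ there. The data of $\tilde\varphi$ are $O(\delta^{-20})$ in $C^3$. The error $\cL\tilde\varphi=\lambda^{-20}e^{i\lambda(x_3-t)}\cL b_{20}$ is $O(\delta e^{\Lambda/2})$ in $C^3$ and is supported in $|x|<3$. Duhamel's formula gives
\[
e^{\Lambda/2}\lesssim K_\delta\big(\delta^{-20}+\delta e^{\Lambda/2}\big),
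\]
and hence $K_\delta\gtrsim1/\delta$.

There is therefore a solution $\varphi$, with data $O(\delta)$ in $C^3$, that takes the value $-1$ at some time $t\le1$. Take $\psi=1+\varphi$. The data of $(\rho,w)$ are $O(\delta)$ in $C^2$ and are supported in $|x|<4$, and the solution blows up by time $1$.\hfill$\Box$

\end{document}
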